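\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{radon}}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ps}{\mathfrak{P}(S)}
\newcommand{\prs}{\mathfrak{P}_r(S)}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The de Finetti--Hewitt--Savage theorem for Radon marginals]
{A short proof of the de Finetti--Hewitt--Savage theorem for Radon marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorems of de Finetti type represent an exchangeable sequence as a mixture of
independent and identically distributed sequences. Using nonstandard analysis,
Alam obtained such a representation, with a unique Radon mixing measure, for
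every exchangeable sequence in a Hausdorff space whose one-dimensional
distribution is Radon. We give a short standard proof of the full theorem. We
first represent the sequence as a mixture over finitely additive probabilities,
and then replace these, continuously, by Radon measures. Both steps are
applications of the Riesz representation theorem on a compact space. No Loeb
measures, laws of large numbers, or theorems of Prokhorov type are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X_1,X_2,\ldots$ be measurable maps from a probability space
$(\Omega,\mathcal F,\PP)$ to a measurable space $(S,\mathcal S)$. They are
\textit{exchangeable} if, for each $k$, the law of $(X_{j_1},\ldots,X_{j_k})$ on
the product sigma algebra is the same for all choices of distinct indices
$j_1,\ldots,j_k$. A \textit{mixing measure} for the sequence is a probability
measure $\mathscr P$, on some space of probability measures on $S$, for which
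\begin{equation}\label{mix}
 \PP(X_1\in B_1,\ldots,X_k\in B_k)=\int\mu(B_1)\cdots\mu(B_k)\,d\mathscr P(\mu)
\end{equation}
whenever $k\in\mathbb N$ and $B_1,\ldots,B_k\in\mathcal S$.

De Finetti \cite{deFinetti} found mixing measures for binary and for real-valued
exchangeable sequences. Hewitt and Savage \cite{HS} reached the Baire sigma
algebras of compact Hausdorff spaces in 1955. Some hypothesis is unavoidable:
Dubins and Freedman \cite{DubinsFreedman} gave a counterexample in a separable
metric space in 1979.

Later work placed the hypothesis on the distribution. Ressel \cite{Ressel}
treated sequences with a Radon\footnote{A finite Borel measure on a Hausdorff
space is \textit{Radon} if the measure of each Borel set is the supremum of the
measures of its compact subsets. By complementation, it is then also the infimum
of the measures of its open supersets.} joint law in completely regular spaces,
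and Winkler \cite{Winkler} did so in all Hausdorff spaces. Fremlin
\cite[459H]{Fremlin} allowed a quasi-Radon joint law with Radon marginals.
In 2020, Alam \cite{Alam} removed every regularity condition on the joint law.

To state his theorem, let $S$ be a Hausdorff space with its Borel sigma algebra
$\mathcal B(S)$. Write $\ps$ for the set of Borel probability measures on $S$ and
$\prs$ for the subset of Radon ones. Both carry the \textit{$A$-topology}, which
is generated by the sets $\{\mu:\int f\,d\mu<a\}$ with $a\in\mathbb R$ and $f$
bounded and upper semicontinuous.

\begin{mainthm}[Alam]
Let $(X_n)_{n\in\mathbb N}$ be an exchangeable sequence in a Hausdorff space $S$,
and suppose that the law of $X_1$ is Radon. Then exactly one Radon probability
measure $\mathscr P$ on $\prs$ satisfies \eqref{mix} for all $k\in\mathbb N$ and
$B_1,\ldots,B_k\in\mathcal B(S)$.
\end{mainthm}

Alam also states the result with a mixing measure on $\ps$; that form is
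Theorem~\ref{classical} below. His proof studies hyperfinite empirical measures
in a saturated nonstandard extension. It pushes Loeb measures down twice, to $S$
and to $\prs$, and the second step needs a version of Prokhorov's theorem for
Hausdorff spaces.

Two other approaches have appeared since. Towsner \cite{Towsner} proved an
Aldous--Hoover theorem for Radon, and more generally compact, marginals, again by
nonstandard methods. Potaptchik, Roy, and Schrittesser \cite{PRS} gave a standard
proof that the sequence is conditionally i.i.d., which is the simplest earlier
route to \eqref{mix} known to us. They combine the strong law for exchangeable
sequences, almost sure tightness of the empirical measures, and a compactness
theorem of Tops{\o}e. Each of these papers goes beyond Theorem~\ref{radon} in a
direction that we do not pursue, but neither constructs a Radon mixing measure.

We prove all of Theorem~\ref{radon} from basic measure theory and the theorems of
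Tychonoff, Urysohn, Stone--Weierstrass, and Riesz. The construction occupies
Section~\ref{proof}. Appendix~\ref{app} proves the routine facts that we need
about the $A$-topology and about uniqueness.

\subsection{The intuition behind the proof}
One would like $\mathscr P$ to be the limiting law of the empirical measures
$\frac1n\sum_{j\le n}\delta_{X_j}$. The difficulty is to keep the limit among
countably additive measures, and this is what tightness estimates and compactness
theorems are used for. We instead take the limit among \emph{finitely} additive
probabilities. These form a compact space on which $m\mapsto m(B)$ is continuous
for every measurable $B$, so that a mixing measure is easy to find there.

Almost every $m$ in this mixture gives nearly all its mass to compact sets. The
Riesz theorem on those sets turns $m$ into a Radon measure $\widetilde m$, with
$\widetilde m(G)\le m(G)$ for open $G$. The formula for $\widetilde m(G)$ shows
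that $m\mapsto\widetilde m$ is continuous, so the image of the mixing measure is
Radon. The bound on open sets gives an inequality between the two sides of
\eqref{mix}. Since both sides have total mass one, it must be an equality.

The ingredients have a history. The plan of proving a representation without any
topology and then pushing it down is Alam's, and $\widetilde m$ plays the part of
his pushed-down Loeb measure. Theorem~\ref{means} is in substance the
Hewitt--Savage theorem on the Stone space of $\mathcal S$. We prove it with the
sampling estimate of Diaconis and Freedman \cite{DF} and the Stone--Weierstrass
argument of P.-L.~Lions (see \cite[Theorem 5.1]{Wennberg} and
\cite[Section 2]{Rougerie}). Regularizing a finitely additive measure by means of
continuous functions is classical (see \cite[IV.6]{DS}). Measures carried by a
fixed sequence of compact sets occur in \cite[\S459]{Fremlin}, and the use of
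complements to reverse an inequality occurs, for one set at a time, in
\cite{PRS}. Our contribution is to observe that the continuous map of
Lemma~\ref{regularize} is all that is needed to pass from Theorem~\ref{means} to
Theorem~\ref{radon}.

\section{Our proof of the generalized de Finetti--Hewitt--Savage theorem}
\label{proof}

We first fix notation. Functions are real-valued, and $C(K)$ is the space of
continuous functions on $K$. We use the Riesz theorem in the following form
\cite[Theorem 2.14]{Rudin}: \emph{if $K$ is a compact Hausdorff space, then each
positive linear functional on $C(K)$ is integration against a unique finite Radon
measure on $K$.}

A \textit{mean} on a measurable space $(S,\mathcal S)$ is a positive linear
functional $m$ on the bounded measurable functions, with $m(1)=1$. We write
$m(B)$ for $m(\one_B)$; this is a finitely additive probability. Let $M$ be the
set of all means, with the topology of pointwise convergence. It is a closed
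subset of $\prod_f[-\|f\|_\infty,\|f\|_\infty]$, and hence is compact Hausdorff.
It contains the empirical means
\[
 \mu_{\omega,n}(f)=\frac1n\sum_{j=1}^n f(X_j(\omega))
 \qquad(\omega\in\Omega,\ n\in\mathbb N).
\]

Our starting point is a representation that holds in every state space.

\begin{theorem}\label{means}
Let $(X_n)_{n\in\mathbb N}$ be an exchangeable sequence in a measurable space
$(S,\mathcal S)$. There is a Radon probability measure $\rho$ on $M$ such that
\begin{equation}\label{meanmix}
 \EE\prod_{i=1}^k f_i(X_i)=\int_M\prod_{i=1}^k m(f_i)\,d\rho(m)
\end{equation}
for all $k\in\mathbb N$ and all bounded measurable $f_1,\ldots,f_k$.
\end{theorem}

\begin{proof}
For a monomial $\Phi(m)=m(f_1)\cdots m(f_k)$ we have, as $n\to\infty$,
\begin{equation}\label{count}
 \EE\,\Phi(\mu_{\cdot,n})
 =\frac1{n^k}\sum_{j_1,\ldots,j_k=1}^n\EE\prod_{i=1}^k f_i(X_{j_i})
 \longrightarrow\EE\prod_{i=1}^k f_i(X_i).
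\end{equation}
Indeed, the terms are uniformly bounded, those with distinct indices equal the
stated limit, and the others make up a proportion at most $\binom k2/n$.

Consider the functions $\Phi\in C(M)$ such that
$\omega\mapsto\Phi(\mu_{\omega,n})$ is measurable for each $n$ and
$\Lambda(\Phi)=\lim_n\EE\,\Phi(\mu_{\cdot,n})$ exists. They form a linear
subspace, which is uniformly closed because
$|\EE\,\Phi(\mu_{\cdot,n})|\le\|\Phi\|_\infty$. It contains the span of the
monomials, an algebra that includes the constants and separates the points of
$M$. By Stone--Weierstrass, it is all of $C(M)$. The functional $\Lambda$ is
positive and $\Lambda(1)=1$, so the Riesz theorem represents it by a Radon
probability measure $\rho$. Now \eqref{count} gives \eqref{meanmix}.
\end{proof}

From now on $S$ is Hausdorff and $\mathcal S=\mathcal B(S)$. The sets
$\{\mu:\mu(G)>a\}$, with $G$ open, form a subbase for the $A$-topology; the maps
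$\mu\mapsto\mu(B)$ are Borel; and $\prs$ is Hausdorff (Lemma~\ref{topology}).
The next lemma converts means into Radon measures.

\begin{lemma}\label{regularize}
Let $K_1\subseteq K_2\subseteq\cdots$ be compact subsets of $S$, and let
\[
 M_0=\{m\in M:\lim_j m(K_j)=1\}.
\]
There is a continuous map $m\mapsto\widetilde m$ from $M_0$ to $\prs$ such that
\begin{equation}\label{open}
 \widetilde m(G)\le m(G)\quad\text{for every open }G\subseteq S.
\end{equation}
\end{lemma}

\begin{proof}
Put $D_j=K_j\setminus K_{j-1}$, where $K_0=\emptyset$. For $f\in C(K_j)$, let
$f\one_{D_j}$ denote the bounded Borel function on $S$ that equals $f$ on $D_j$
and vanishes elsewhere. Given $m\in M_0$, the Riesz theorem represents
$f\mapsto m(f\one_{D_j})$ by a Radon measure $m_j$ on $K_j$, of mass $m(D_j)$.
These masses add up to one, so
\[
 \widetilde m(B)=\sum_{j=1}^\infty m_j(B\cap K_j)
\]
defines a Borel probability measure on $S$. It is Radon: approximate finitely
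many of the terms by compact subsets of the sets $B\cap K_j$, and take their
union.

Let $G$ be open. Inner regularity of $m_j$ and Urysohn's lemma in $K_j$ give
\begin{equation}\label{formula}
 \widetilde m(G)=\sum_{j=1}^\infty
 \sup\bigl\{m(f\one_{D_j}):f\in C(K_j),\ 0\le f\le\one_{G\cap K_j}\bigr\}.
\end{equation}
The $j$th term is at most $m(G\cap D_j)$. Every partial sum is therefore at most
$m(G)$, which proves \eqref{open}. The $j$th term is also a supremum of
nonnegative continuous functions of $m$. Thus each term is lower semicontinuous,
and so is their sum. Hence $\{m\in M_0:\widetilde m(G)>a\}$ is open in $M_0$ for
every $a$, which proves continuity.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Alam]\label{radon}
Let $(X_n)_{n\in\mathbb N}$ be an exchangeable sequence in a Hausdorff space $S$,
and suppose that the law of $X_1$ is Radon. Then exactly one Radon probability
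measure $\mathscr P$ on $\prs$ satisfies \eqref{mix} for all $k\in\mathbb N$ and
$B_1,\ldots,B_k\in\mathcal B(S)$.
\end{theorem}

\begin{proof}
Let $\lambda$ be the common law of the $X_n$, and choose increasing compact sets
$K_j$ with $\lambda(K_j)\to1$. Take $\rho$ from Theorem~\ref{means} and $M_0$
from Lemma~\ref{regularize}. The Borel function $m\mapsto\lim_j m(K_j)$ is at
most one. By \eqref{meanmix} and monotone convergence, its integral is
$\lim_j\lambda(K_j)=1$. Thus $M_0$ is Borel and $\rho(M_0)=1$.

Let $\mathscr P$ be the image of $\rho|_{M_0}$ under the continuous map
$m\mapsto\widetilde m$. It is Radon, because the preimage of a Borel set
$\mathfrak B\subseteq\prs$ is approximated in $\rho$-measure by compact subsets,
whose images are compact subsets of $\mathfrak B$.

Fix Borel sets $B_1,\ldots,B_k$ and $\epsilon>0$, and choose open sets
$G_i\supseteq B_i$ with $\lambda(G_i\setminus B_i)<\epsilon$. For $m\in M_0$,
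\eqref{open} gives $\widetilde m(B_i)\le\widetilde m(G_i)\le m(G_i)$. Hence, by
\eqref{meanmix},
\begin{align*}
 \int_{\prs}\prod_{i=1}^k\mu(B_i)\,d\mathscr P(\mu)
 &\le\int_M\prod_{i=1}^k m(G_i)\,d\rho(m)\\
 &=\PP(X_1\in G_1,\ldots,X_k\in G_k)\\
 &\le\PP(X_1\in B_1,\ldots,X_k\in B_k)+k\epsilon.
\end{align*}
Letting $\epsilon\to0$, we obtain
\begin{equation}\label{ineq}
 \int_{\prs}\prod_{i=1}^k\mu(B_i)\,d\mathscr P(\mu)
 \le\PP(X_1\in B_1,\ldots,X_k\in B_k).
\end{equation}
Apply \eqref{ineq} to the $2^k$ tuples obtained by replacing some of the $B_i$
with their complements. The left sides add up to one, and so do the right sides.
All $2^k$ inequalities are therefore equalities, and \eqref{mix} holds.
Uniqueness is Lemma~\ref{unique}(ii).
\end{proof}

The classical formulation uses all of $\ps$. Let $\mathcal C(\ps)$ denote the
\textit{cylinder sigma algebra}, generated by the maps $\mu\mapsto\mu(B)$ with
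$B\in\mathcal B(S)$.

\begin{theorem}[Alam]\label{classical}
Under the hypotheses of Theorem~\ref{radon}, the sequence has a mixing measure
$\mathscr Q$ defined on the Borel sigma algebra of $\ps$. Any two mixing measures
on $\ps$ agree on $\mathcal C(\ps)$.
\end{theorem}

\begin{proof}
Let $\mathscr Q$ be the image of $\mathscr P$ under the continuous inclusion of
$\prs$ in $\ps$. The second assertion is Lemma~\ref{unique}(i).
\end{proof}

\section{Summary and closing remarks}

Exchangeability served to compute the limit \eqref{count}. The Radon hypothesis
was used twice: to choose the compact sets $K_j$, and to choose the open sets
$G_i$. Three parts of the earlier arguments have disappeared.

\begin{enumerate}
\item Both \cite{Alam} and \cite{PRS} need a compactness criterion in $\prs$.
Here the required compact sets are continuous images of compact subsets of $M_0$,
and continuity is read off from \eqref{formula}.

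\item Both papers show, for each Borel set, that a limiting frequency almost
surely equals the value of a limiting Radon measure. Here we compare only the
integrals in \eqref{ineq}, and only in one direction.

\item The map $\omega\mapsto\mu_{\omega,n}$ need not be Borel measurable, which
obliges \cite{Alam} to work with an auxiliary sigma algebra. Here we integrate
only continuous functions of it, and Stone--Weierstrass gives their measurability
together with the convergence of their expectations.
\end{enumerate}

\appendix
\section{Standard facts from topological measure theory}\label{app}

The following facts are known, and versions of them appear in \cite{Alam}. We
include the usual arguments so that nothing depends on that paper. Throughout,
$S$ is a Hausdorff space.

\subsection{The Alexandroff topology}

\begin{lemma}\label{topology}
For the $A$-topology, the following hold.
\begin{enumerate}
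\item[(i)] The sets $\{\mu:\mu(G)>a\}$, with $G$ open and $a\in\mathbb R$, form a
subbase.
\item[(ii)] The map $\mu\mapsto\mu(B)$ is Borel for each $B\in\mathcal B(S)$.
\item[(iii)] The space $\prs$ is Hausdorff.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After a change of sign, the $A$-topology is the coarsest one that makes
$\mu\mapsto\int g\,d\mu$ lower semicontinuous for each bounded lower
semicontinuous $g$. Indicators of open sets are such functions. Conversely,
rescale such a $g$ so that $0\le g\le1$. Then $\int g\,d\mu$ is within $1/n$ of
$\frac1n\sum_{j=1}^n\mu(\{g>j/n\})$ for every $\mu$. The sets $\{g>j/n\}$ are
open, and finite sums and uniform limits preserve lower semicontinuity.

(ii) The sets $B$ with this property form a Dynkin system containing the open
sets.

(iii) Given distinct $\mu,\nu\in\prs$, choose a Borel set $B$ and a number $a$
with $\nu(B)<a<\mu(B)$. There are compact sets $K\subseteq B$ and
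$L\subseteq S\setminus B$ with $\mu(K)>a$ and $\nu(L)>1-a$. As $S$ is Hausdorff,
they lie in disjoint open sets $U$ and $V$. Then $\{\gamma:\gamma(U)>a\}$ and
$\{\gamma:\gamma(V)>1-a\}$ are disjoint neighborhoods of $\mu$ and $\nu$.
\end{proof}

\subsection{Uniqueness of mixing measures}

\begin{lemma}\label{unique}
Let $\mathscr P$ and $\mathscr P'$ be mixing measures for the same sequence, both
on $\ps$ or both on $\prs$.
\begin{enumerate}
\item[(i)] They agree on the sigma algebra generated by the maps
$\mu\mapsto\mu(B)$.
\item[(ii)] If both are Radon measures on $\prs$, then $\mathscr P=\mathscr P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since sets may be repeated in \eqref{mix}, the vector
$(\mu(B_1),\ldots,\mu(B_k))$ has the same mixed moments under $\mathscr P$ and
$\mathscr P'$. Polynomials are dense in $C([0,1]^k)$, so it has the same law
under both. The events determined by such vectors form a $\pi$-system that
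generates the sigma algebra in question.

(ii) Let $\mathfrak K\subseteq\mathfrak U\subseteq\prs$, with $\mathfrak K$
compact and $\mathfrak U$ open. By compactness,
$\mathfrak K\subseteq\mathfrak V\subseteq\mathfrak U$ for some finite union
$\mathfrak V$ of finite intersections of the sets in Lemma~\ref{topology}(i).
Part (i) gives
\[
 \mathscr P(\mathfrak K)\le\mathscr P(\mathfrak V)
 =\mathscr P'(\mathfrak V)\le\mathscr P'(\mathfrak U).
\]
Taking the supremum over $\mathfrak K$ yields
$\mathscr P(\mathfrak U)\le\mathscr P'(\mathfrak U)$. By symmetry, the two
measures agree on open sets, and hence on Borel sets.
\end{proof}

\end{document}
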